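\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Sharp asymptotics of generalized Bergman kernels]{Sharp off-diagonal asymptotics of generalized Bergman kernels on symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized Bergman kernels of the renormalized Bochner Laplacian on a compact symplectic manifold are shown to have an expansion of WKB type, with relative error, up to a distance $\rho_p$ from the diagonal which is determined by the regularity of the data. Beyond this distance they decay like $e^{-cp\rho_pd}$. For analytic data the expansion holds in a fixed neighborhood of the diagonal, with remainder $\mathcal O(e^{-cp})$. The radius and the decay rate are optimal, up to constant factors, in every Denjoy--Carleman class.
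\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

We study the generalized Bergman kernels away from the diagonal, and the way in which their behavior there depends on the regularity of the geometric data. Let $(X,\omega)$ be a compact connected symplectic manifold of dimension $2n$, with a Riemannian metric $g=\langle\cdot,\cdot\rangle$ and distance $d$. Let $L$ and $E$ be Hermitian vector bundles on $X$ with Hermitian connections $\nabla^L$ and $\nabla^E$, where $L$ has rank one and curvature $R^L=-2\pi i\omega$. Define endomorphisms of $TX\otimes\mathbb C$ by
\[
R^L(u,v)=\langle\mathcal Ju,v\rangle,\qquad \mathcal A=(\mathcal J^2)^{1/2}.
\]
Thus $\mathcal J$ is skew-symmetric and $\mathcal A$ is real and positive. Let $\mu_0>0$ be the minimum over $X$ of the eigenvalues of $\mathcal A$. The renormalized Bochner Laplacian of Guillemin and Uribe \cite{GU} is
\[
\Delta_p=(\nabla^{L^p\otimes E})^*\nabla^{L^p\otimes E}-p\tau,\qquad \tau=\tfrac12\operatorname{Tr}\mathcal A .
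\]
By \cite[Corollary 1.2]{MM02}, there is a constant $C_L$ such that
\begin{equation}\label{e:gap}
\sigma(\Delta_p)\subset[-C_L,C_L]\cup[2p\mu_0-C_L,+\infty).
\end{equation}
Let $P_{\mathcal H_p}$ be the spectral projection for $[-C_L,C_L]$. The generalized Bergman kernel $P_{q,p}(x,x')$ is the kernel of the operator $P_{q,p}=\Delta_p^qP_{\mathcal H_p}$ with respect to the Riemannian volume $dv_X$.

Ma and Marinescu \cite{MM08} expanded $P_{q,p}$ at distances $\mathcal O(p^{-1/2})$ from the diagonal; see also \cite{BU,LMM,Ch}. Kordyukov \cite[Theorem 1]{K} proved the full off-diagonal expansion. In normal coordinates, for $|Z|,|Z'|<\varepsilon$, it approximates $p^{-n}P_{q,p}(Z,Z')$ by a Gaussian times a polynomial in $p^{-1/2},\sqrt pZ,\sqrt pZ'$, with a remainder of the form
\begin{equation}\label{e:old}
\mathcal O\big(p^{-k}(1+\sqrt p|Z|+\sqrt p|Z'|)^{m_k}e^{-c\sqrt p|Z-Z'|}\big)+\mathcal O(p^{-\infty}).
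\end{equation}
Kordyukov, Ma and Marinescu \cite{KMM} replaced $\mathcal O(p^{-\infty})$ by $\mathcal O(e^{-c\sqrt p})$ and proved that $|P_{0,p}(x,x')|\le Cp^ne^{-c\sqrt p\,d(x,x')}$. To our knowledge these are the best estimates available in the symplectic setting. The remainder \eqref{e:old} exceeds the Gaussian once $d(x,x')\gg\sqrt{\log p/p}$, and it does not improve when the data are more regular.

\begin{defn}
A \emph{weight} is a sequence $M=(M_k)_{k\ge0}$ with $M_0=1\le M_1$ and $M_k^2\le M_{k-1}M_{k+1}$. A function $f$ is \emph{of class $M$} if, locally, $|\partial^\alpha f|\le C^{|\alpha|+1}\alpha!\,M_{|\alpha|}$ for all $\alpha$. The data are of class $M$ near $x_0$ if the coefficients of $g$, $\omega$ and $\nabla^E$ are of class $M$ in some coordinates and some unitary frame of $E$ near $x_0$. The \emph{critical radius} of $M$ is
\[
\rho_p=\sup\{\rho\in(0,1]:\ M_k\rho^k\le e^{-p\rho^2}\text{ for some }k\}.
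\]
\end{defn}

Any smooth data are of class $M$ on $X$ for some weight $M$, so we impose no hypothesis beyond those of \cite{K}. For analytic data, $M_k=1$ and $\rho_p=1$. For Gevrey data of order $s>1$, $M_k=k!^{s-1}$ and $\rho_p\asymp p^{-(s-1)/(2s-1)}$. Testing the definition with $\rho=C\sqrt{\log p/p}$ shows that, for every weight,
\begin{equation}\label{e:superlog}
p\rho_p^2/\log p\to\infty .
\end{equation}

Our main result is the following.

\begin{thm}\label{t:main}
Fix $q\ge0$, and let the data be of class $M$ near $x_0$. There exist a neighborhood $U$ of $x_0$ with coordinates and unitary frames of $L$ and $E$, a smooth function $\psi$ and smooth matrix functions $a_{q,j}$ on $U\times U$, constants $\varepsilon,c>0$ and integers $j_p\to\infty$ with the following properties.

\textup{(i)} The phase $\psi$ does not depend on $q$. We have $\psi(x,x)=0$,
\[
\operatorname{Re}\psi(x,x')=-\tfrac14\langle\mathcal A_{x'}(x-x'),x-x'\rangle+\mathcal O(|x-x'|^3),
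\]
and $a_{0,0}(x,x)=(2\pi)^{-n}(\det\mathcal A_x)^{1/2}\operatorname{Id}$.

\textup{(ii)} For all $k,m\ge0$ and all $x,x'\in U$ with $d(x,x')\le\varepsilon\rho_p$,
\begin{align}
\Big|p^{-n}e^{-p\psi}P_{q,p}-\sum_{j<k}p^{-j}a_{q,j}\Big|_{C^m}(x,x')&\le C_{k,m}\,p^{-k},\label{e:main1}\\
\Big|p^{-n}e^{-p\psi}P_{q,p}-\sum_{j\le j_p}p^{-j}a_{q,j}\Big|_{C^m}(x,x')&\le C_m\,e^{-cp\rho_p^2}.\label{e:main2}
\end{align}

\textup{(iii)} For all $x'\in U$ and $x\in X$ with $d(x,x')\ge\varepsilon\rho_p$, we have $|P_{q,p}|_{C^m}(x,x')\le C_me^{-cp\rho_p^2}$.

\textup{(iv)} If $M_k=1$, then $j_p\asymp p$, and $\psi$ and the $a_{q,j}$ extend holomorphically to a common complex neighborhood of $U\times U$, on which $|a_{q,j}|\le C^{j+1}j!$.
\end{thm}

Here $|\cdot|_{C^m}$ is the pointwise norm of the derivatives of order $\le m$ in $(x,x')$. These are coordinate derivatives in (ii) and covariant derivatives in (iii) and in the next theorem.

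\begin{thm}\label{t:decay}
Let the data be of class $M$ on $X$, and fix $q$. There is $c>0$ such that, for all $m$, $p$ and $x,x'\in X$,
\[
|P_{q,p}|_{C^m}(x,x')\le C_m\,p^{n+m/2}\exp\big(-cp\,d(x,x')\min\{d(x,x'),\rho_p\}\big).
\]
\end{thm}

Since $p\rho_p\gg\sqrt{p\log p}$, this improves the rate of \cite{KMM} for all smooth data on a compact manifold. For analytic data it gives the Gaussian bound $Cp^ne^{-cpd^2}$ on all of $X\times X$. Neither theorem can be improved in any class, even for K\"ahler metrics.

\begin{thm}\label{t:sharp}
For every weight $M$ there is a compact K\"ahler surface with a prequantum line bundle and data of class $M$, with $E$ trivial, and a curve $x_s$, $0\le s\le\frac12$, with $s/\sqrt2\le d(x_s,x_0)\le s$, such that for all large $p$ and all $s$
\[
|P_{0,p}(x_s,x_0)|\ge\tfrac12p^2\exp\big(-Cps\min\{s,\rho_p\}\big).
\]
\end{thm}

In particular, if $\rho_p\to0$, then \eqref{e:main1} fails in this example at distance $C'\rho_p$ for a large constant $C'$. Optimality refers to the class and not to each metric in it (see Corollary~\ref{c:Z}). We do not determine the best constants $\varepsilon$ and $c$.

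In the K\"ahler case $P_{0,p}$ is the usual Bergman kernel, and much was known. Theorem~\ref{t:main} is then due to Rouby, Sj\"ostrand and V\~u Ng\d{o}c \cite{RSV} and Deleporte \cite{D} for analytic metrics, and to Xiong and Xu \cite{XX} for Gevrey metrics. Bounds as in Theorem~\ref{t:decay} were proved by Christ \cite{C2} for smooth metrics and by Hezari and Xu \cite{HX} in Denjoy--Carleman classes; the radius $\rho_p$ appears in \cite{HX} in another form. Christ \cite{C1} showed that his rate is optimal for the union of all classes. These works rely on the $\bar\partial$ operator and on holomorphic sections, which are not available here.

For a K\"ahler metric and trivial $E$, comparison with \cite{BBS} shows that $-2\operatorname{Re}\psi$ has the Taylor series of Calabi's diastasis along the diagonal. Theorem~\ref{t:main} then gives the asymptotics conjectured in \cite[Conjecture 1.6]{HX} for general classes, with a suitable almost holomorphic extension and up to the factor $\varepsilon$ in the radius.

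We start from the rescaled resolvent series of \cite{DLM,MM08,K}. Three steps make it quantitative and resum it. First, in Darboux coordinates we bound its term of order $r$ by $C^rM_rr^{r/2}$, using the classical splitting of the position into guiding center and cyclotron variables. Second, we find the phase from a complex eikonal equation, in the spirit of \cite{MS}, and obtain the WKB form by treating the kernels $P_{q,p}$ for all $q$ simultaneously. Third, a Borel transform turns the bounds on the series into bounds on the phase and the amplitudes. The iteration that proves Theorem~\ref{t:decay} is taken from Christ \cite{C2}.

In \S\ref{s:local} we localize and rescale. The resolvent is estimated in \S\ref{s:res}, and the phase and the amplitudes in \S\ref{s:phase}. Theorems~\ref{t:main} and \ref{t:decay} are proved in \S\ref{s:proofs}. In \S\ref{s:sharp} we prove Theorem~\ref{t:sharp} and comment on a conjecture of Zelditch.

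\section{Localization and rescaling}\label{s:local}

Throughout, $p$ is large; finitely many $p$ are absorbed in the constants. Constants $C,c$ may depend on the data and on $q$, but not on $p$, on base points or on summation indices. The norm $\|F\|$ of a polynomial is the sum of the norms of its coefficients. We write $B(r)$ for the ball of radius $r$ about $0$ in $\mathbb R^{2n}$, and fix $\chi\in C_c^\infty(B(1))$ with $0\le\chi\le1$ and $\chi=1$ on $B(\frac12)$.

\subsection{Weights and parameters}
By log-convexity, $M_jM_k\le M_{j+k}$ and $M_k^{1/k}$ is nondecreasing. The sequence $M^*_k=M_{2k}^{1/2}$ is again a weight, and
\begin{equation}\label{e:star}
M_k\le M_k^*,\qquad M_{k+l}\le M_k^*M_l^* .
\end{equation}
The quotients $\nu_k=M_k^*/M^*_{k-1}$, with $\nu_0=1$, are nondecreasing.

Replacing $M_k$ by $M_{k+l}/M_l$, for a fixed $l$, changes $\rho_p$ by a bounded factor. Indeed, the new weight is larger, so its radius is at most $\rho_p$. Conversely, let $\rho=\rho_p/2$ and $M_k\rho^k\le e^{-p\rho^2}$. Then $k\to\infty$ by \eqref{e:superlog}, and $M_k(\rho/2)^{k-l}\le\rho^{-l}e^{-p\rho^2}\le e^{-p\rho^2/4}$. We may therefore lose a fixed number of derivatives without changing notation.

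Let $\eta\in(0,\frac13]$ be a small parameter. Constants $C$ do not depend on $\eta$, but the lower bound on $p$ may. Put
\[
\rho=\rho_p/3,\qquad\Lambda=\lfloor\eta^2p\rho^2\rfloor,\qquad N=\min\{r:\ M_r^*\rho^r\le e^{-\Lambda}\}.
\]

\begin{lem}\label{l:N}
We have $N\le\Lambda$, $N\to\infty$ and $\nu_N\rho\le1$. For any given $C\geq 1$ and $\eta\le1/(2C)$,
\begin{equation}\label{e:small}
C^rM_r^*(\Lambda/p)^{r/2}\le2^{-r}M_r^*\rho^r\le2^{-r}e^{-\Lambda r/N},\qquad r\le N.
\end{equation}
\end{lem}

\begin{proof}
Since $e\rho<\rho_p$, there is $k$ with $M_k(e\rho)^k\le e^{-3\Lambda}$, and $k\to\infty$. By log-convexity, $M_r^*\rho^r\le e^{-r-3\Lambda r/k}$ for $2r\le k$. Taking $r=\min\{\lfloor k/2\rfloor,\Lambda\}$ gives $N\le\Lambda$. From $\rho^N\le e^{-\Lambda}$ and $\rho\ge p^{-1/2}$ we get $N\ge2\Lambda/\log p\to\infty$. The minimality of $N$ gives $\nu_N\rho\le1$, and log-convexity gives \eqref{e:small}.
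\end{proof}

By \eqref{e:superlog}, $e^{-c\Lambda}=\mathcal O(p^{-\infty})$, so polynomial losses in $p$ are harmless. All derivatives of $P_{q,p}$ are polynomially bounded in $p$, by \eqref{e:gap} and elliptic estimates. We will use this together with the following lemma.

\begin{lem}\label{l:int}
Let $u$ be a smooth kernel on a product of two balls of radius $1/p$ in $\mathbb R^{2n}$.

\textup{(a)} If $\|u\|_{C^1}$ is polynomially bounded in $p$ and the operator with kernel $u$ has $L^2$ norm at most $\gamma\le1$, then $|u|\le Cp^C\gamma^{1/(2n+1)}$ at the center.

\textup{(b)} If $\|u\|_{C^{2m}}$ is polynomially bounded in $p$, then $\|u\|_{C^m}\le C_mp^{C_m}\|u\|_{C^0}^{1/2}$.
\end{lem}

\begin{proof}
For (a), test the operator on the indicator functions of the concentric balls of radius $\gamma^{1/(2n+1)}/p$. Part (b) is the interpolation inequality $\|u\|_{C^m}^2\le C_m\|u\|_{C^0}\|u\|_{C^{2m}}$, rescaled.
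\end{proof}

\subsection{Darboux coordinates}
The class $M$ contains the analytic functions and is stable under products, composition and the solution of ordinary differential equations \cite{Kom,RS}. Hence Moser's proof of the Darboux theorem produces a coordinate ball about $x_0$ in which $R=R^L$ is constant and, after a shift of $M$, the metric and $\nabla^E$ are of class $M$. We choose a unitary frame of $L$ with $\nabla^L=d+\frac12R(x,\cdot)$.

Write $dv_X=\kappa\,dx$, and identify a section $s$ with the function $\kappa^{1/2}s\in L^2(dx)$. The kernel of $P_{q,p}$ becomes
\[
\widetilde P_{q,p}(x,x')=\kappa^{1/2}(x)P_{q,p}(x,x')\kappa^{1/2}(x'),
\]
and, with summation over repeated indices,
\begin{equation}\label{e:Delta}
\Delta_p=-g^{jk}D_jD_k+b^jD_j+b^0-p\tau,\qquad D_j=\partial_j+\tfrac p2R(x,e_j).
\end{equation}
The matrices $b^j,b^0$ do not depend on $p$. After another shift of $M$, all coefficients are of class $M$.

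Let $y$ range over a smaller concentric ball, and put $t=p^{-1/2}$. The isometry
\[
(S_yu)(y+tZ)=t^{-n}e^{-\frac p2R(y,tZ)}u(Z)
\]
transforms $p^{-1}\Delta_p$ into
\[
\mathcal L_t=-g^{jk}\nabla_j\nabla_k+tb^j\nabla_j+t^2b^0-\tau,\qquad\nabla_j=\partial_{Z_j}+\tfrac12R(Z,e_j),
\]
with coefficients evaluated at $y+tZ$. Note that $\nabla_j$ does not depend on $t$. Let $\sum t^r\mathcal O_r$ be the Taylor series of $\mathcal L_t$, with $\mathcal O_0=\mathcal L_0$. For $r\ge1$,
\begin{equation}\label{e:Or}
\mathcal O_r=\sum_{|\alpha|\le r,\,|\beta|\le2}c_{r\alpha\beta}Z^\alpha\nabla^\beta,\qquad\sum_{\alpha,\beta}|c_{r\alpha\beta}|\le C^rM_r,
\end{equation}
and, as long as $y+tZ$ stays in the chart,
\begin{equation}\label{e:Taylor}
\Big|\Big(\mathcal L_t-\sum_{i<r}t^i\mathcal O_i\Big)u\Big|\le C^rM_rt^r(1+|Z|)^r\sum_{|\beta|\le2}|\nabla^\beta u|.
\end{equation}

The rescaled kernel is
\[
\mathcal K_{q,t}(Z,Z')=p^{-n}e^{\frac p2R(y,tZ-tZ')}\widetilde P_{q,p}(y+tZ,y+tZ').
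\]
We use the known expansion \cite[Theorem 1]{K}, \cite[Theorem 1.19]{MM08} only for bounded $Z,Z'$. It states that, in $C^\infty$ on bounded sets and uniformly in $y$,
\begin{equation}\label{e:known}
\mathcal K_{q,t}\sim\sum_{r\ge2q}t^{r-2q}F_{q,r},\qquad F_{q,r}=J_{q,r}\mathcal P,
\end{equation}
where
\[
\mathcal P(Z,Z')=\exp\big(-\tfrac14\langle\mathcal A_y(Z-Z'),Z-Z'\rangle+\tfrac12R(Z,Z')\big).
\]
The $J_{q,r}$ are polynomials of degree $\le3r$ and of the same parity as $r$, smooth in $y$, and $J_{0,0}=\kappa(y)(2\pi)^{-n}(\det\mathcal A_y)^{1/2}\operatorname{Id}$. We set $J_{q,r}=0$ for $r<2q$.

The cited theorems use normal coordinates and radially parallel frames. Our coordinates differ from these by terms of order two, and our frame of $L$ by a phase of order three. Taylor's formula shows that such changes preserve the form of \eqref{e:known}. We normalize the coordinates by $\omega^n/n!=dx$, so that $J_{0,0}=\operatorname{Id}$.

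\section{Norm estimates for the resolvent series}\label{s:res}

Let $\delta$ be the circle $|\lambda|=\mu_0$ and put $G_\lambda=(\lambda-\mathcal L_0)^{-1}$ for $\lambda\in\delta$. Let $\Pi_s$ be the spectral projection of $\mathcal L_0$ for $[0,s]$. The operator $\mathcal L_0$ is a sum of number operators, with spectrum in $\{0\}\cup[2\mu_0,\infty)$, and each $\nabla_j$ is a linear combination of the corresponding creation and annihilation operators \cite[Theorem 1.15]{MM08}. Hence $G_\lambda$ preserves the Schwartz space and, for some constant $s_0$,
\begin{equation}\label{e:model}
\|\nabla^\beta u\|\le C\|(1+\mathcal L_0)^{|\beta|/2}u\|\quad(|\beta|\le2),\qquad\Pi_s\nabla_j=\Pi_s\nabla_j\Pi_{s+s_0}.
\end{equation}

The following lemma is the basic estimate. It says that in a product of length $k$ each factor $Z_j$ costs only $\sqrt k$.

\begin{lem}\label{l:words}
Let $k\ge1$ and $z_j=Z_j/\sqrt k$. Let $W$ be a product of at most $k$ factors, each of which is some $z_j$ or some $T=\nabla^\beta G_\lambda$ with $|\beta|\le2$. Then $\|Wf\|\le C^k\|f\|$ for $f\in C_c^\infty(B(\sqrt k))$.
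\end{lem}

\begin{proof}
\emph{Step 1.} We show that for each $S\ge1$ there is $C_S$ such that
\begin{equation}\label{e:low}
\|\Pi_{Sk}Wf\|\le C_S^k\|f\|.
\end{equation}
The matrix $[\nabla_i,\nabla_j]=R(e_i,e_j)$ is invertible. So $z_j=\xi_j+\vartheta_j$, where $\vartheta_j$ is a linear combination of the $\nabla_i$ with coefficients $\mathcal O(k^{-1/2})$, and $\xi_j$ commutes with every $\nabla_i$ and hence with $G_\lambda$. Substitute this into $W$ and move the $\xi_j$ to the right. Then eliminate them by repeated use of
\[
\xi_{j_1}\cdots\xi_{j_i}=\xi_{j_1}\cdots\xi_{j_{i-1}}z_{j_i}-\vartheta_{j_i}\xi_{j_1}\cdots\xi_{j_{i-1}}.
\]
This writes $W$ as a sum of at most $3^k$ terms $\pm W'z^\alpha$, where $W'$ is a product of at most $k$ factors $\vartheta_j$ and $T$. We have $\|z^\alpha f\|\le\|f\|$. By \eqref{e:model}, in $\Pi_{Sk}W'$ we may insert $\Pi=\Pi_{(S+2s_0)k}$ in front of every factor, and $\|\Pi\vartheta_j\|$ and $\|T\|$ are bounded independently of $k$. This proves \eqref{e:low}.

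\emph{Step 2.} For $l\le k$ put $|v|_l=\max_{|\alpha|\le l}\|z^\alpha v\|$. We show that, for a suitable constant $S$ and all Schwartz functions $v$,
\begin{equation}\label{e:high}
|Tv|_l\le C|v|_l+CkH,\qquad H=\max_{|\alpha|\le l}\|\Pi_{Sk}z^\alpha G_\lambda v\|.
\end{equation}
Let $u=G_\lambda v$, $u_\alpha=z^\alpha u$, and
\[
I_2=\max_{|\alpha|\le l}\|\mathcal L_0u_\alpha\|,\qquad I_1=\max_{|\alpha|\le l}\Big(k\|u_\alpha\|+\sqrt k\sum_j\|\nabla_ju_\alpha\|\Big).
\]
We have $[\nabla_j,z^\alpha]=\alpha_jk^{-1/2}z^{\alpha-e_j}$ and $\alpha_j\le k$. Hence $\|z^\alpha\nabla^\beta u-\nabla^\beta u_\alpha\|\le CI_1$ for $|\beta|\le2$. Since $\mathcal L_0u=\lambda u-v$, it follows that
\[
I_2\le|v|_l+CI_1,\qquad|Tv|_l\le C(I_1+I_2).
\]
Splitting $u_\alpha$ by $\Pi_{Sk}$ and using \eqref{e:model}, we get $I_1\le CS^{-1/2}I_2+CS^{1/2}kH$, with $C$ independent of $S$. For large $S$ these inequalities give \eqref{e:high}.

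\emph{Step 3.} Write $W=W_m\cdots W_1$ and $\beta_i=|W_i\cdots W_1f|_{m-i}$, so that $\beta_0\le\|f\|$. If $W_{i+1}=z_j$, then $\beta_{i+1}\le\beta_i$. If $W_{i+1}=T$, apply \eqref{e:high} with $l=m-i-1$. The products $z^\alpha G_\lambda W_i\cdots W_1$ that occur in $H$ have at most $m$ factors, so \eqref{e:low} gives $\beta_{i+1}\le C\beta_i+CkC_S^k\|f\|$. Therefore $\|Wf\|=\beta_m\le C^k\|f\|$.
\end{proof}

The formal inverse $\sum t^rU_r$ of $\lambda-\mathcal L_t$ is given by
\[
U_0=G_\lambda,\qquad U_r=\sum_{r_1+\dots+r_i=r,\ r_1,\dots,r_i\ge1}G_\lambda\mathcal O_{r_1}G_\lambda\cdots\mathcal O_{r_i}G_\lambda .
\]
This sum has $2^{r-1}$ terms, and $M_{r_1}\cdots M_{r_i}\le M_r$. By \eqref{e:Or} and Lemma~\ref{l:words} with $k=l+2r+1$, we get, for $|\beta|\le2$, $l\ge0$ and $f\in C_c^\infty(B(\sqrt{r+1}))$,
\begin{equation}\label{e:Ur}
\|(1+|Z|)^l\nabla^\beta U_rf\|\le C^{r+l+1}M_r(r+l+1)^{(r+l)/2}\|f\|.
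\end{equation}

\begin{prop}\label{p:par}
There is $C_1\ge2$ such that the following holds for all small $\eta$. For $\lambda\in\delta$ and $f\in C_c^\infty(B(1))$, the function
\[
u=\chi_\Lambda\sum_{r<N}t^rU_rf,\qquad\chi_\Lambda(Z)=\chi\big(Z/(2C_1\sqrt\Lambda)\big),
\]
satisfies $\|u\|\le C\|f\|$ and $\|(\lambda-\mathcal L_t)u-f\|\le Ce^{-\Lambda}\|f\|$.
\end{prop}

\begin{proof}
On the support of $\chi_\Lambda$ we have $|tZ|\le2C_1\eta\rho$, so we stay in the chart. The bound on $\|u\|$ follows from \eqref{e:Ur} and \eqref{e:small}. For $v=\sum_{r<N}t^rU_rf$,
\[
(\lambda-\mathcal L_t)v-f=-\sum_{r<N}t^r\Big(\mathcal L_t-\sum_{i<N-r}t^i\mathcal O_i\Big)U_rf .
\]
By \eqref{e:Taylor} and \eqref{e:Ur} with $l=N-r$, its norm on the support of $\chi_\Lambda$ is at most $C^NM_N(\Lambda/p)^{N/2}\|f\|\le e^{-\Lambda}\|f\|$.

The commutator $[\mathcal L_t,\chi_\Lambda]$ is of first order in $\nabla$, with bounded coefficients supported in $|Z|\ge C_1\sqrt\Lambda$. On that set, \eqref{e:Ur} with $l=\Lambda$ bounds the norm of $\nabla^\beta v$ by
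\[
(C/C_1)^\Lambda\sum_{r<N}C^rM_r(\Lambda/p)^{r/2}\|f\|,
\]
with $C$ independent of $C_1$. This is at most $2e^{-\Lambda}\|f\|$ if $C_1\ge eC$.
\end{proof}

By \eqref{e:gap}, $(\lambda-p^{-1}\Delta_p)^{-1}$ is uniformly bounded on $\delta$, and
\begin{equation}\label{e:Riesz}
p^{-q}P_{q,p}=\frac1{2\pi i}\int_\delta\lambda^q(\lambda-p^{-1}\Delta_p)^{-1}d\lambda .
\end{equation}
Put $\mathcal F_{q,r}=\frac1{2\pi i}\int_\delta\lambda^qU_r\,d\lambda$. Proposition~\ref{p:par} gives, for $f\in C_c^\infty(B(1))$,
\begin{equation}\label{e:L2}
\Big\|p^{-q}P_{q,p}S_yf-S_y\Big(\chi_\Lambda\sum_{r<N}t^r\mathcal F_{q,r}f\Big)\Big\|_{L^2(X)}\le Ce^{-\Lambda}\|f\|.
\end{equation}
The same argument applies to a fixed $f\in C_c^\infty(\mathbb R^{2n})$ and a fixed order $N$, with a cutoff at $|tZ|=\mathrm{const}$. The error is then $\mathcal O(t^N)$, because the $U_rf$ are Schwartz functions. Comparison with \eqref{e:known} shows that $F_{q,r}$ is the kernel of $\mathcal F_{q,r}$.

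\begin{prop}\label{p:J}
The homogeneous part $J_{q,r,k}$ of degree $k$ of $J_{q,r}$ satisfies
\begin{equation}\label{e:J}
\|J_{q,r,k}\|\le C^{r+1}M_r(r+1)^{(r-k)/2}.
\end{equation}
Moreover, for small $\eta$ and $|Z|\le\sqrt\Lambda$,
\begin{equation}\label{e:point}
\Big|\mathcal K_{q,t}(Z,0)-\sum_{r<N}t^rF_{q,r+2q}(Z,0)\Big|\le e^{-c\Lambda}.
\end{equation}
\end{prop}

\begin{proof}
Call a quantity \emph{admissible} if it is at most $C^{r+1}M_r(r+1)^{r/2}$. By \eqref{e:Ur}, the operator on $L^2(B(\sqrt{r+1}))$ with kernel $F_{q,r}$ has admissible norm. The series $1/\mathcal P=\sum c_{\alpha\beta}Z^\alpha Z'^\beta$ satisfies $\sum|c_{\alpha\beta}|(r+1)^{(|\alpha|+|\beta|)/2}\le C^{r+1}$. So the operator with kernel $J_{q,r}$ also has admissible norm. Its rank is at most $C^{r+1}$, so its Hilbert--Schmidt norm is admissible.

Thus the polynomial $J_{q,r}(\sqrt{r+1}\,\cdot)$ has admissible $L^2$ norm on $B(1)\times B(1)$. On polynomials of degree $\le3r$, the coefficient norm is at most $C^{r+1}$ times this $L^2$ norm, as one sees by expanding in Legendre polynomials on an inscribed cube. This proves \eqref{e:J}.

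Since $(1+|Z|)^ke^{-c|Z|^2}\le C^{k+1}(k+1)^{k/2}$, it follows that $F_{q,r}$ and its first derivatives are admissible for $|Z'|\le1$ and all $Z$. By \eqref{e:small}, the sum $\sum_{r<N}t^rF_{q,r}$ is therefore bounded in $C^1$ there. Lemma~\ref{l:int}(a) and \eqref{e:L2} now give \eqref{e:point} with the sum taken over $r<N-2q$. Each of the remaining $2q$ terms is $\mathcal O(e^{-\Lambda/2})$, by \eqref{e:star} and \eqref{e:small}.
\end{proof}

\section{The phase and the amplitudes}\label{s:phase}

\subsection{The eikonal equation}
Put $V=x-x'$. We seek the phase in the form
\[
\psi=\tfrac12R(x,x')+\varphi,\qquad\varphi\sim\sum_{k\ge2}\varphi_k(x';V),\qquad\varphi_2=-\tfrac14\langle\mathcal A_{x'}V,V\rangle,
\]
where $\varphi_k$ is a homogeneous polynomial of degree $k$ in $V$, smooth in $x'$. Composition of a kernel with $\Delta_p$ on the left is given by \eqref{e:Delta} in $x$. Composition on the right is given by a similar operator in $x'$, built from $D_j'=\partial_{x_j'}-\frac p2R(x',e_j)$. Conjugation by $e^{p\psi}$ turns $D_j$ and $D'_j$ into $\partial_{x_j}+p\zeta_j$ and $\partial_{x'_j}+p\zeta_j'$, where
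\[
\zeta=d_x\varphi+\tfrac12R(V,\cdot),\qquad\zeta'=d_{x'}\varphi+\tfrac12R(V,\cdot).
\]
With $V_\pm=\frac12(\mathcal A\pm\mathcal J)V$ we have
\begin{equation}\label{e:zeta}
\zeta=-\langle V_-,\cdot\rangle+\mathcal O(|V|^2),\qquad\zeta'=\langle V_+,\cdot\rangle+\mathcal O(|V|^2).
\end{equation}

\begin{lem}
There are unique $\varphi_k$, $k\ge3$, such that
\begin{equation}\label{e:eik}
g^{jk}(x)\zeta_j\zeta_k+g^{jk}(x')\zeta_j'\zeta_k'=\mathcal O(|V|^\infty).
\end{equation}
\end{lem}

\begin{proof}
Expand in $V$ with $x'$ fixed. The quadratic terms vanish: $\langle V_\pm,V_\pm\rangle=0$, because $\mathcal J^2=\mathcal A^2$ and $\mathcal J$, $\mathcal{AJ}$ are skew-symmetric. Since $V_++V_-=\mathcal AV$, the terms of degree $k\ge3$ are $-2\,d_V\varphi_k(\mathcal AV)$ plus an expression in $\varphi_2,\dots,\varphi_{k-1}$. As $\mathcal A>0$, the map $\varphi_k\mapsto d_V\varphi_k(\mathcal AV)$ is invertible on homogeneous polynomials of degree $k$.
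\end{proof}

In this section $\varphi$ is any smooth function with this Taylor series.

\subsection{The formal WKB expansion}
Fix $y$, and put $h=t^2$ and $Y=(x-y,x'-y)=(tZ,tZ')$. By parity, we can rewrite the series in \eqref{e:known} as
\[
\sum_rt^{r-2q}J_{q,r}(Z,Z')=\sum_{j\in\mathbb Z}h^jA_{q,j}(Y),
\]
where the $A_{q,j}$ are formal power series. Define the \emph{order} of a monomial $h^jY^\gamma$ to be $2j+|\gamma|$, which is the corresponding power of $t$. Only nonnegative orders occur, each with finitely many monomials.

Let $\phi(Y)=\mathcal O(Y^3)$ be the Taylor series of $\varphi$ at $(y,y)$ without its quadratic part. By \eqref{e:known}, the expansion of $p^{-n}e^{-p\psi}\widetilde P_{q,p}(y+tZ,y+tZ')$ in powers of $t$ is
\begin{equation}\label{e:bfa}
\mathbf a_q=\sum_{j\in\mathbb Z}h^j\mathbf a_{q,j}(Y):=e^{-\phi/h}\sum_{j\in\mathbb Z}h^jA_{q,j}(Y).
\end{equation}

\begin{prop}\label{p:WKB}
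We have $\mathbf a_{q,j}=0$ for all $q\ge0$ and $j<0$.
\end{prop}

\begin{proof}
At $Z=Z'=0$, \eqref{e:known} expands $p^{-n}\widetilde P_{q,p}(x,x)$ in nonnegative powers of $h$, uniformly in $x$ and with smooth coefficients. Since $\psi(x,x)=0$, the series $\mathbf a_{q,j}$ with $j<0$ vanish on the diagonal $V=0$.

Next we use the identity $\Delta_pP_{q,p}+P_{q,p}\Delta_p=2P_{q+1,p}$. After conjugation by $e^{p\psi}$, the terms with $p^2$ vanish to infinite order by \eqref{e:eik}. What remains is
\begin{equation}\label{e:transport}
(\mathcal T+h\mathcal D)\mathbf a_q=2h\,\mathbf a_{q+1},
\end{equation}
where $\mathcal T$ and $\mathcal D$ are differential operators of first and second order, independent of $h$. On the diagonal, the zeroth order term of $\mathcal T$ is
\[
-g^{jk}\partial_{x_j}\zeta_k-g^{jk}\partial_{x'_j}\zeta'_k-2\tau=\operatorname{Tr}\mathcal A-2\tau=0 .
\]
By \eqref{e:zeta}, $\mathcal T$ is therefore the sum of the linear vector field
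\[
\mathcal T_0=2V_-\cdot\partial_x-2V_+\cdot\partial_{x'},
\]
with $\mathcal A,\mathcal J$ frozen at $y$, and of terms that raise the order. The operator $h\mathcal D$ does not lower the order.

Suppose that a negative power of $h$ occurs in some $\mathbf a_q$. Let $w$ be the least order of such a monomial, the minimum being taken over all $q$. Choose $q$ for which it is attained, and let $h^jv(Y)$ be the part of $\mathbf a_q$ of order $w$ with the least $j$. Then $j<0$ and $v\ne0$. Compare the terms of order $w$ containing $h^j$ in \eqref{e:transport}. The right side has none, by the minimality of $w$. The term $h\mathcal D\mathbf a_q$ has none, by the minimality of $w$ and $j$. Hence $\mathcal T_0v=0$.

The flow of $\mathcal T_0$ on $\mathbb C^{4n}$ satisfies $\dot V=2\mathcal AV$. So every trajectory converges in negative time to a point of the diagonal. The polynomial $v$ is constant on trajectories and vanishes on the diagonal. Thus $v=0$, a contradiction.
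\end{proof}

Let $a_{q,j,k}(y;V)$ be the part of degree $k$ of $\mathbf a_{q,j}(V,0)$. It is smooth in $y$.

\begin{prop}\label{p:coef}
For all $j,k,\gamma$,
\begin{align}
\|\partial_y^\gamma\varphi_k(y;\cdot)\|&\le C^{k+|\gamma|}\gamma!\,M_{k+|\gamma|-2},\label{e:phik}\\
\|\partial_y^\gamma a_{q,j,k}(y;\cdot)\|&\le C^{2j+k+|\gamma|+1}\gamma!\,j!\,M_{2j+k+|\gamma|+2q}.\label{e:ajk}
\end{align}
\end{prop}

\begin{proof}
Consider the Borel transform
\[
\mathcal B_q(Y,s)=\sum_{j\ge-1}A_{q,j}(Y)\frac{s^{j+1}}{(j+1)!},
\]
and give $s$ order $2$. The part of degree $k$ of $A_{q,j}$ is $J_{q,r,k}$ with $r=2j+k+2q$. By \eqref{e:J} and the inequality $(r+1)^{j+1}\le e^{r+1}(j+1)!$, the part of $\mathcal B_q$ of order $v+2$ has norm at most $C^{v+1}M_{v+2q}$. There are no terms of order less than $2$, and the part of $\mathcal B_0$ of order $2$ is $s\operatorname{Id}$.

By \eqref{e:bfa}, for $j\ge-1$,
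\[
\mathbf a_{q,j}=\sum_{i\ge0}\frac{(-\phi)^i}{i!}A_{q,j+i}=(\partial_s^{j+1}\mathcal B_q)(Y,-\phi(Y)).
\]
Since $\mathbf a_{q,-1}=0$ by Proposition~\ref{p:WKB}, this gives
\begin{equation}\label{e:Borel}
\mathcal B_0(Y,-\phi(Y))=0,\qquad\mathcal B_q(Y,s-\phi(Y))=\sum_{j\ge0}\mathbf a_{q,j}(Y)\frac{s^{j+1}}{(j+1)!}.
\end{equation}

Fix $w\ge1$ and put $\mu=(M_{w+2q}/M_{2q})^{1/w}$. Then $M_v\le M_{v+2q}/M_{2q}\le\mu^v$ for $v\le w$. In $\mu^2\mathcal B_0(Y/\mu,s/\mu^2)$ and $\mu^2\mathcal B_q(Y/\mu,s/\mu^2)$, delete the terms of order greater than $w+2$. The resulting polynomials $\widehat{\mathcal B}_0,\widehat{\mathcal B}_q$ are bounded on a polydisc about $0$, and neither the polydisc nor the bound depends on $w$ or $y$.

Apply the holomorphic implicit function theorem to the first diagonal entry of $\widehat{\mathcal B}_0$. It gives a root $s=-\widehat\phi(Y)$, bounded on a fixed smaller polydisc. By \eqref{e:Borel}, $\widehat\phi$ agrees with $\mu^2\phi(Y/\mu)$ through degree $w+2$. Likewise $\widehat{\mathcal B}_q(Y,s-\widehat\phi(Y))$ is bounded on a fixed polydisc, and it agrees through order $w+2$ with the rescaled right side of the second identity in \eqref{e:Borel}. Now apply Cauchy's inequalities, with $q=0$ in the case of $\phi$. The part of $\phi$ of degree $w+2$ has norm at most $C^wM_w$, and the part of $\mathbf a_{q,j}$ of degree $w-2j$ has norm at most $C^{w+1}j!\,M_{w+2q}$. The case $w=0$ is trivial.

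The first bound controls all derivatives of $\varphi$ at $(y,y)$. Passing to the coordinates $(x',V)$, we get \eqref{e:phik}.

To get \eqref{e:ajk} in the same way, we check that $\mathbf a_{q,j}$ is the Taylor series at $(y,y)$ of a function independent of $y$. Choose smooth functions $a_j^\sharp(x,x')$ with Taylor series $\sum_ka_{q,j,k}(x';V)$. The expansion \eqref{e:bfa} at $Z'=0$ is uniform in $y$. Hence
\[
p^{-n}e^{-p\psi}\widetilde P_{q,p}\sim\sum_{j\ge0}p^{-j}a_j^\sharp
\]
uniformly for $|V|\le Ct$. Substitute $(x,x')=(y+tZ,y+tZ')$ and expand in $t$. By the uniqueness of asymptotic expansions, $\mathbf a_{q,j}$ is the Taylor series of $a_j^\sharp$ at $(y,y)$.
\end{proof}

\section{Summation and proofs of the main results}\label{s:proofs}

\subsection{Summation of the Taylor series}
We sum the series with cutoffs adapted to the weight, as in Dyn'kin's construction of almost holomorphic extensions \cite{Dy}. Put
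\[
\varphi=\sum_{k\ge2}\chi(K\nu_kV)\varphi_k(x';V),\qquad a_{q,j}=\sum_{k\ge0}\chi(K\nu_{2j+k}V)a_{q,j,k}(x';V).
\]
Here $K\ge1$ is a large constant, chosen independently of $q$ in the first sum.

Let $k\ge m$. By \eqref{e:ajk} and \eqref{e:star}, the derivatives of order $\le m$ of the $k$th term of $a_{q,j}$ are bounded by
\[
C_mC^{2j+k}j!\,M^*_{2j+k-m}|V|^{k-m}\le C_mC^{2j+k}j!\,M_{2j}^*K^{m-k},
\]
because $\nu_{2j+k}|V|\le1/K$ on its support. The constant $C$ does not depend on $m$ or $K$, and we take $K\ge2C$. For $k<m$ we bound each derivative of the cutoff by a multiple of $\nu_{2j+m}$. Thus $a_{q,j}$ is smooth, it has the prescribed Taylor series, and
\begin{equation}\label{e:aj}
\|a_{q,j}\|_{C^m}\le C_mC^jj!\,M_{2j}^*\,\nu_{2j+m}^m .
\end{equation}
The same argument applies to $\varphi$.

\begin{prop}\label{p:abs}
Let $j_p=\lfloor N/4\rfloor$. For small $\eta$ and $|V|\le\sqrt{\Lambda/p}$,
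\begin{equation}\label{e:abs}
\Big|p^{-n}\widetilde P_{q,p}-e^{p\psi}\sum_{j\le j_p}p^{-j}a_{q,j}\Big|\le e^{-c\Lambda}.
\end{equation}
\end{prop}

\begin{proof}
Let $x'=y$ and $V=tZ$, so that $|Z|\le\sqrt\Lambda$. We omit $y$ from the notation. Put $\varphi^{[N]}=\sum_{k=2}^{N+1}\varphi_k$ and consider the entire function
\[
\Theta(\sigma)=\exp\big(\sigma^{-2}\varphi^{[N]}(\sigma Z)\big)\sum_{2j+k<N}\sigma^{2j+k}a_{q,j,k}(Z).
\]
By \eqref{e:bfa} and Proposition~\ref{p:WKB}, its Taylor coefficients of order $r<N$ are the $F_{q,r+2q}(Z,0)$.

Let $\mu=(M_N^*)^{1/N}$ and $|\sigma|=\sigma_0=(K'\mu\sqrt\Lambda)^{-1}$, with $K'$ a large constant. By \eqref{e:phik}, $|\sigma^{k-2}\varphi_k(Z)|\le C^kK'^{2-k}|Z|^2$ for $k\le N+1$. So the exponent has nonpositive real part. By \eqref{e:ajk} and $j!\le\Lambda^j$, the terms of the sum are at most $C(C/K')^{2j+k}$. Hence $|\Theta|\le C$ on this circle. Also $t/\sigma_0\le K'\eta\mu\rho\le\frac12$ for small $\eta$. Cauchy's inequalities and \eqref{e:small} give
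\[
\Big|\Theta(t)-\sum_{r<N}t^rF_{q,r+2q}(Z,0)\Big|\le C(t/\sigma_0)^N=CK'^NM_N^*(\Lambda/p)^{N/2}\le Ce^{-\Lambda}.
\]
By \eqref{e:point}, therefore, $\mathcal K_{q,t}(Z,0)=\Theta(t)+\mathcal O(e^{-c\Lambda})$.

Now compare $\Theta(t)$ with the smooth sums. Since $|V|\le\eta\rho$ and $\nu_N\rho\le1$, all cutoffs with index at most $N$ equal $1$ when $\eta\le1/(2K)$. For $2j<N$ and $r=2j+k\ge N$,
\[
p^{-j}|\chi(K\nu_rV)a_{q,j,k}(V)|\le C^{r+1}K^{N-r}M_N^*(\Lambda/p)^{N/2}.
\]
By \eqref{e:small}, the sum of all these terms is $\mathcal O(e^{-\Lambda})$. In the same way, $\varphi(V)-\varphi^{[N]}(V)=\mathcal O(e^{-\Lambda})$. Finally, \eqref{e:aj} and \eqref{e:small} show that the terms $p^{-j}a_{q,j}$ with $N/4<j<N/2$ have sum $\mathcal O(e^{-\Lambda/2})$. Thus
\[
\mathcal K_{q,t}(Z,0)=e^{p\varphi}\sum_{j\le j_p}p^{-j}a_{q,j}+\mathcal O(e^{-c\Lambda}).
\]
This is \eqref{e:abs}, because $\psi(y+V,y)=\varphi-\frac12R(y,V)$.
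\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
Fix $\eta$ as in Proposition~\ref{p:abs}, so that $\Lambda\asymp p\rho_p^2$. Let $\beta_j=C^jj!\,M_{2j}^*p^{-j}$, with $C$ from \eqref{e:aj}. For $2j+2\le N$ we have
\[
\beta_{j+1}/\beta_j\le C\Lambda\nu_N^2/p\le C\eta^2\le\tfrac12,
\]
if $\eta$ was taken small enough. For $j\le j_p$ and large $p$ we also have $\nu_{2j+m}\le1/\rho\le\sqrt p$. So \eqref{e:aj} gives, for fixed $k$ and $m$,
\begin{equation}\label{e:tail}
\sum_{k\le j\le j_p}p^{-j}\|a_{q,j}\|_{C^m}\le\sum_{k\le j<k+m}p^{-j}\|a_{q,j}\|_{C^m}+C_mp^{m/2}\beta_{k+m}=\mathcal O(p^{-k}).
\end{equation}

In particular, all derivatives of the difference in \eqref{e:abs} are polynomially bounded. By Lemma~\ref{l:int}(b), they are $\mathcal O(e^{-c\Lambda})$ for $|V|\le\frac12\sqrt{\Lambda/p}$, with a smaller $c$ independent of $m$. For $d(x,x')\le\varepsilon\rho_p$ we have
\[
|e^{-p\psi}|_{C^m}\le C_mp^me^{C\varepsilon^2p\rho_p^2}.
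\]
If $\varepsilon$ is small, we obtain \eqref{e:main2} for $\widetilde P_{q,p}$, and then \eqref{e:main1} by \eqref{e:tail}. Multiplying the amplitudes by $\kappa^{-1/2}(x)\kappa^{-1/2}(x')$ proves (i) and (ii).

For (iii), apply \eqref{e:L2} with $y=x'$ and with a smaller $\eta$, so that the support of $\chi_\Lambda$ corresponds to points within $\varepsilon\rho_p/4$ of $x'$. If $d(x,x')\ge\varepsilon\rho_p/2$, then $P_{q,p}$ has norm at most $Cp^qe^{-\Lambda}$ between the coordinate balls of radius $1/p$ about $x'$ and $x$. Now use both parts of Lemma~\ref{l:int}.

If $M_k=1$, then $N\asymp p$ and $\nu_k=1$. All cutoffs equal $1$ in a fixed neighborhood of the diagonal, and (iv) follows from Proposition~\ref{p:coef}. \qed

\subsection{Proof of Theorem~\ref{t:decay}}
Cover $X$ by finitely many neighborhoods as in Theorem~\ref{t:main}, and let $\varepsilon$ be small enough for all of them. Write $d=d(x,x')$. If $d\le\varepsilon\rho_p$, then \eqref{e:main1} and \eqref{e:zeta} give
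\[
|P_{q,p}|_{C^m}\le C_mp^{n+m/2}(1+\sqrt p\,d)^me^{-cpd^2},
\]
which suffices.

Let $d\ge\varepsilon\rho_p$. Partition $X$ into $\mathcal O(p^n)$ Borel sets, each contained in a coordinate ball of radius $t$. The map $f\mapsto u$ of Proposition~\ref{p:par} extends by continuity to $L^2(B(1))$. Apply it on each piece and add the results. We obtain bounded operators $Q$ and $\mathcal E$ with
\[
(\lambda-p^{-1}\Delta_p)Q=1-\mathcal E,\qquad\|\mathcal E\|\le Cp^ne^{-\Lambda}\le e^{-\Lambda/2}.
\]
Both enlarge supports by at most $C_2\eta\rho$. Choose $\eta$ so that $2C_2\eta\rho\le\varepsilon\rho_p$, and put $k=\lfloor d/(2C_2\eta\rho)\rfloor\ge1$. Then
\[
(\lambda-p^{-1}\Delta_p)^{-1}=Q(1+\mathcal E+\dots+\mathcal E^{k-1})+(\lambda-p^{-1}\Delta_p)^{-1}\mathcal E^k .
\]
The first term enlarges supports by at most $d/2$. By \eqref{e:Riesz}, the norm of $P_{q,p}$ between the coordinate balls of radius $1/p$ about $x'$ and $x$ is at most $Cp^qe^{-k\Lambda/2}\le e^{-cp\rho_pd}$. Lemma~\ref{l:int} completes the proof. \qed

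\section{Optimality}\label{s:sharp}

As in Christ's examples \cite{C1,C3}, we separate variables by means of a translation symmetry. We also arrange that all relevant Fourier coefficients are nonnegative, which gives a lower bound for every large $p$.

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Put
\[
u(x)=\sum_{\ell\ne0}\widehat u_\ell e^{2\pi i\ell x},\qquad\widehat u_\ell=\frac1{8\ell^2}\inf_{k\ge0}\frac{k!\,M_k}{|\ell|^k}.
\]
Then $u$ is real, of class $M$, and $|u|\le\sum\widehat u_\ell<\frac12$. Let $v$ be a periodic solution of $v''=-4\pi u$.

On the torus $T=\mathbb C/\mathbb Z^2$, with coordinate $x_1+ix_2$, let $\omega_T=dx_1\wedge dx_2$. Let $L_T$ be the holomorphic line bundle with connection $d-2\pi ix_1dx_2$, whose sections satisfy $f(x_1+1,x_2)=e^{2\pi ix_2}f(x_1,x_2)$ and $f(x_1,x_2+1)=f(x_1,x_2)$. The holomorphic sections of $L_T^p$ have the basis
\[
\theta_k=(2p)^{1/4}\sum_{l\equiv k\ (\mathrm{mod}\ p)}e^{2\pi ilx_2-\pi p(x_1-l/p)^2},\qquad k\in\mathbb Z/p\mathbb Z .
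\]

Take $X=T\times\mathbb{CP}^1$ and $L=L_T\boxtimes\mathcal O(1)$, with the metric $(1+e^{v(x_1)}|w|^2)^{-1}$ on the second factor. This is a Calabi-type ansatz. With $\varkappa=v+\log|w|^2$ and $\sigma=e^\varkappa/(1+e^\varkappa)$, we have
\[
\omega=(1-\sigma u)\omega_T+\tfrac i{2\pi}\sigma(1-\sigma)\partial\varkappa\wedge\bar\partial\varkappa,\qquad\frac{\omega^2}2=(1-\sigma u)\,\omega_T\wedge d\sigma\wedge\frac{d\arg w}{2\pi}.
\]
So $\omega$ is a K\"ahler form of class $M$, and we let $g$ be its metric. Then $\Delta_p$ is twice the Kodaira Laplacian, and for large $p$ the kernel $P_{0,p}$ is the Bergman kernel of $H^0(X,L^p)$. Let $x_s$ be the point with coordinates $(x_1,x_2,w)=(0,s,0)$. The bounds on $d(x_s,x_0)$ hold because $\omega\ge\frac12\omega_T$ and $\omega$ restricts to $\omega_T$ on $\{w=0\}$.

The sections $\theta_kw^i$, $0\le i\le p$, form an orthogonal basis of $H^0(X,L^p)$, and only those with $i=0$ contribute on $\{w=0\}$. Since
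\[
\int_0^1(1-\sigma)^p(1-\sigma u)\,d\sigma=\frac1{p+1}\Big(1-\frac u{p+2}\Big),
\]
their squared norms are $(1-u_p(k/p))/(p+1)$, where
\[
u_p(x)=\frac1{p+2}\sum_{\ell\ne0}\widehat u_\ell\,e^{-\pi\ell^2/(2p)}e^{2\pi i\ell x}.
\]
Therefore
\[
\frac{P_{0,p}(x_s,x_0)}{p+1}=(2p)^{1/2}\sum_{k\equiv l\ (\mathrm{mod}\ p)}\frac{e^{2\pi iks}e^{-\pi(k^2+l^2)/p}}{1-u_p(k/p)} .
\]
The terms with $k\ne l$ have $k^2+l^2\ge p^2/2$, and their sum is $\mathcal O(e^{-p})$. Write
\[
\frac1{1-u_p}=\sum_{i\ge0}u_p^i=\sum_\ell\gamma_\ell e^{2\pi i\ell x}.
\]
All $\gamma_\ell$ are nonnegative, and $\gamma_0\ge1$. Poisson summation gives
\begin{equation}\label{e:pos}
\frac{P_{0,p}(x_s,x_0)}{p+1}=p\sum_{\ell,m\in\mathbb Z}\gamma_\ell\,e^{-\pi p(s+\ell/p-m)^2/2}+\mathcal O(e^{-p}).
\end{equation}
The term $\ell=m=0$ of the sum is at least $e^{-\pi ps^2/2}\ge e^{-\pi p/8}$. So $|P_{0,p}(x_s,x_0)|$ is at least $\frac12p^2$ times any single term of the sum. This proves the theorem for $s\le\rho_p$, and for all $s$ if the nonincreasing sequence $\rho_p$ is bounded below.

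Suppose that $\rho_p\to0$. Put $\varrho=2\rho_p$ and $\ell=\lceil p\varrho\rceil\le2p\varrho$. By the definition of $\rho_p$, we have $M_k\varrho^k>e^{-p\varrho^2}$ for all $k$. Hence
\[
k!\,M_k\ell^{-k}\ge e^{-p\varrho^2}k!\,(\ell\varrho)^{-k}\ge e^{-p\varrho^2-\ell\varrho}\ge e^{-3p\varrho^2}.
\]
By \eqref{e:superlog}, the Fourier coefficient of $u_p$ with index $-\ell$ is at least $e^{-10p\varrho^2}$ for large $p$. Let $j=\lfloor ps/\ell\rfloor\le s/\varrho$. The term $u_p^j$ of the geometric series shows that $\gamma_{-j\ell}\ge e^{-10p\varrho s}$. Moreover $0\le s-j\ell/p\le\min\{s,2\varrho\}$. So the term of \eqref{e:pos} with indices $(-j\ell,0)$ is at least $e^{-(10+\pi)p\varrho s}\ge e^{-28p\rho_ps}$.
\end{proof}

An individual metric may have much faster decay than its class allows in general. According to \cite[\S1]{C3}, Zelditch conjectured that if the Bergman kernels are $\mathcal O(e^{-c(r)p})$ on $\{d\ge r\}$ for every $r>0$, then the metric on $L$ is analytic. Christ proved this in \cite{C3} for weights on $\mathbb C^n$ that depend only on $\operatorname{Re}z$. Part (iii) of Theorem~\ref{t:main} requires regularity near only one of the two points, and so the statement fails without such a symmetry.

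\begin{cor}\label{c:Z}
Let the data be smooth on $X$ and analytic near every point other than $x_0$. Then for every $r>0$ there are $C,c>0$ such that $|P_{q,p}(x,x')|\le Ce^{-cp}$ whenever $d(x,x')\ge r$.
\end{cor}

\begin{proof}
Since $P_{q,p}$ is self-adjoint, we may assume that $d(x',x_0)\ge r/2$. Cover this compact set by finitely many neighborhoods from Theorem~\ref{t:main} with $M_k=1$. If $d(x,x')\ge\varepsilon$, use (iii). If $r\le d(x,x')\le\varepsilon$, use (i) and (ii).
\end{proof}

For instance, on $\mathcal O(1)\to\mathbb{CP}^1$ multiply the Fubini--Study metric by the factor $\exp(-\epsilon e^{-1/|z|^2})$, with $\epsilon>0$ small. The new metric is smooth and positively curved, and it is analytic everywhere except at $z=0$.

\end{document}
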